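\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\ho}{\mathring{h}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\limmax}{\limsup_{t\to-\infty}\,\max_{M_t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Pinched ancient solutions in spheres]{A Short Proof of the Pinching Theorem for Ancient Mean Curvature Flows in Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lei, Xu and Zhao proved that a compact ancient mean curvature flow in a sphere, pinched in the sense of Simons near $t=-\infty$, is a shrinking spherical cap or a totally geodesic sphere. We give a short proof of the general form of their theorem, by applying the maximum principle twice to a linear combination of $|\ho|^2$ and $|H|^2$. The proof also replaces their three hypotheses in higher codimension by a single condition, which each of them implies.
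\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper $M^n$ is a closed connected manifold of dimension $n\geqslant2$, and $\Sph^{n+p}$ is the unit sphere. A smooth family of immersions $F:M\times I\to\Sph^{n+p}$ is a mean curvature flow if
\[
\partial_tF=H,
\]
where $H$ is the mean curvature vector of $M_t=F(M,t)$. The flow is ancient if $I=(-\infty,0)$. We write $h$ for the second fundamental form and $\ho=h-\frac1nH\otimes g$ for its tracefree part. The basic ancient solutions are the stationary totally geodesic spheres and the shrinking spherical caps, that is, the shrinking families of totally umbilical spheres.

The study of the flow under curvature pinching goes back to the convergence theorems of Huisken \cite{Hu84,Hu87}, which Andrews and Baker \cite{AB,Ba} extended to higher codimension. Huisken and Sinestrari \cite{HS} showed that such conditions also force an ancient flow of hypersurfaces to be round. Lynch and Nguyen \cite{LyN} and Risa and Sinestrari \cite{RS} obtained the corresponding results in higher codimension. Further classifications of quadratically pinched ancient solutions in spheres are due to Langford and Nguyen \cite{LaN} and to Langford, Lynch and Nguyen \cite{LLN}.

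Closed minimal submanifolds are stationary ancient solutions. For them there is the gap theorem of Simons \cite{Si}, Lawson \cite{La} and Chern, do Carmo and Kobayashi \cite{CdCK}, as sharpened by Li and Li \cite{LL}. Lei, Xu and Zhao \cite{LXZ} extended it to all ancient solutions, with the same constants. Put $\beta=1$ if $p=1$ and $\beta=\frac32$ if $p\geqslant2$.

\begin{theorem}[Lei--Xu--Zhao]\label{thm1}
An ancient mean curvature flow $F:M^n\times(-\infty,0)\to\Sph^{n+p}$ with
\[
\limmax|h|^2<\frac n\beta
\]
is a shrinking spherical cap or a totally geodesic sphere, and $\max_{M_t}|h|^2\to0$ as $t\to-\infty$.
\end{theorem}

They deduce this from a more general theorem, whose hypotheses do not bound $|H|$. We prove that theorem in the following form.

\begin{theorem}\label{thm2}
An ancient mean curvature flow $F:M^n\times(-\infty,0)\to\Sph^{n+p}$ is a shrinking spherical cap or a totally geodesic sphere in each of the following cases:
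\begin{enumerate}[\upshape(i)]
\item $p=1$ and $\displaystyle\limmax\Big(|h|^2-\min\Big\{\tfrac3{n+2},\tfrac{4(n-1)}{n(n+2)}\Big\}|H|^2\Big)<n$;
\item $p\geqslant2$ and $\displaystyle\limmax\Big(|h|^2-\tfrac4{3n}|H|^2\Big)<\frac{2n}3$.
\end{enumerate}
\end{theorem}

For $p\leqslant2$ this is \cite[Theorem 2]{LXZ}. For $p\geqslant3$ that theorem assumes either
\[
\limmax\Big(|h|^2-\tfrac4{3n}|H|^2\Big)<\frac{3n}5
\quad\text{or}\quad
\limmax\Big(|h|^2-\tfrac1n|H|^2\Big)<\frac{2n}3 .
\]
Both conditions imply (ii), so Theorem \ref{thm2} contains all of \cite[Theorem 2]{LXZ}. To our knowledge the improvement for $p\geqslant3$ is new. The constant $n$ in (i) cannot be raised, because of the minimal Clifford hypersurfaces. The Veronese surface shows the same for the constant $\frac{2n}3$ in (ii) when $n=2$. The results of \cite{LXZ} on hyperbolic space and on integral pinching are separate theorems and are not considered here.

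The proof in \cite{LXZ} follows the method of \cite{HS,LyN,RS} and estimates a quotient $|\ho|^2/(|H|^2+b)$. It does so three times, with different constants $b$. In higher codimension it uses the Li--Li inequality, a second curvature estimate in a frame adapted to $H$, and a lemma on the sign of a rational function of two variables.

We use no quotients. Everything follows from one differential inequality for $|\ho|^2-\frac kn|H|^2$, Lemma \ref{master} below. With $k=0$ it gives Theorem \ref{thm1} at once. For Theorem \ref{thm2} we use it twice. First we take $k$ constant. Then the reaction terms are bounded by a product, one factor of which is the pinching quantity itself, and it follows that $|\ho|^2\leqslant\frac kn|H|^2$. In the second step we let $k$ decay exponentially in time, and obtain $\ho=0$.

The first step is the main new point. The second is a linear version of the argument of \cite{HS,LyN,RS} for flows with $|h|^2\leqslant\frac4{3n}|H|^2$, and its reaction estimate is of the kind introduced in \cite{AB}. The idea of improving the pinching of an ancient solution in stages appears in \cite[Section 3]{LaN}. Our algebraic input is a commutator inequality of Lu \cite{Lu}, for which we include a short proof. Apart from the maximum principle and the classification of totally umbilical submanifolds, we quote only the standard evolution equations and the standard gradient inequality.

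Section 2 derives the differential inequality, and Section 3 contains the proofs of the two theorems.

\section{Preliminaries}

Let $h^\alpha$ and $A_\alpha$, $1\leqslant\alpha\leqslant p$, be the matrices of $h$ and $\ho$ in orthonormal frames, and let $H^\alpha=\tr h^\alpha$. For symmetric matrices we use the inner product $\langle A,B\rangle=\tr(AB)$, and $|\cdot|$ is the Hilbert--Schmidt norm. Set
\[
L=\tfrac12(\partial_t-\Delta),\qquad u=|\ho|^2,\qquad v=\tfrac1n|H|^2,
\]
so that $|h|^2=u+v$. The evolution equations in the unit sphere are \cite{AB,Ba}
\[
L|h|^2=-|\nabla h|^2+R_1+2|H|^2-n|h|^2,\qquad
L|H|^2=-|\nabla H|^2+R_2+n|H|^2,
\]
where
\[
R_1=\sum_{\alpha,\beta}\Big(\langle h^\alpha,h^\beta\rangle^2+\big|[h^\alpha,h^\beta]\big|^2\Big),\qquad
R_2=\Big|\sum_\alpha H^\alpha h^\alpha\Big|^2 .
\]
Substituting $h^\alpha=A_\alpha+\frac1nH^\alpha I$ gives $R_1=Q+2T+v^2$ and $R_2=n(T+v^2)$, with
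\[
Q=\sum_{\alpha,\beta}\Big(\langle A_\alpha,A_\beta\rangle^2+\big|[A_\alpha,A_\beta]\big|^2\Big),\qquad
T=\frac1n\Big|\sum_\alpha H^\alpha A_\alpha\Big|^2 .
\]
Hence
\begin{equation}\label{evol}
Lu=-|\nabla\ho|^2+Q+T-nu,\qquad Lv=-\tfrac1n|\nabla H|^2+T+v^2+nv .
\end{equation}
The gradient inequality $|\nabla h|^2\geqslant\frac3{n+2}|\nabla H|^2$ of \cite{Hu84,AB} can be written as
\begin{equation}\label{kato}
|\nabla\ho|^2\geqslant\frac\gamma n|\nabla H|^2,\qquad \gamma=\frac{2(n-1)}{n+2}\geqslant\frac12 .
\end{equation}

At a given point, choose the normal frame so that $\langle A_\alpha,A_\beta\rangle=\sigma_\alpha\delta_{\alpha\beta}$ with $\sigma_1\geqslant\dots\geqslant\sigma_p\geqslant0$, and put
\[
\sigma=\sigma_1,\qquad \tau=\sigma_2+\dots+\sigma_p=u-\sigma .
\]
These functions will never be differentiated. We have $T=\frac1n\sum_\alpha(H^\alpha)^2\sigma_\alpha\leqslant\sigma v$. If $p=1$, then $\tau=0$ and $T=\sigma v$.

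The next lemma is a summed form of \cite[Lemma 2]{Lu}. We follow Lu's proof, with Lagrange's identity in place of his determinant computation.

\begin{lemma}\label{alg}
$Q\leqslant u^2+2\sigma\tau$.
\end{lemma}

\begin{proof}
We have $Q-u^2=2\sum_{\alpha<p}D_\alpha$, where
\[
D_\alpha=\sum_{\beta>\alpha}\Big(\big|[A_\alpha,A_\beta]\big|^2-\sigma_\alpha\sigma_\beta\Big).
\]
So it suffices to show that $D_\alpha\leqslant\sigma_\alpha\sigma_{\alpha+1}$. Fix $\alpha$ and choose the tangent frame so that $A_\alpha=\diag(\lambda_1,\dots,\lambda_n)$. Discarding the diagonal entries of $A_\beta$ from $\sigma_\beta=|A_\beta|^2$, we get
\[
D_\alpha\leqslant\sum_{i<j}r_{ij}\big((\lambda_i-\lambda_j)^2-\sigma_\alpha\big),\qquad
r_{ij}=2\sum_{\beta>\alpha}(A_\beta)_{ij}^2 .
\]
The $A_\beta$ with $\beta>\alpha$ are orthogonal and satisfy $|A_\beta|^2\leqslant\sigma_{\alpha+1}$. Bessel's inequality for the unit matrix $(e_i\otimes e_j+e_j\otimes e_i)/\sqrt2$ therefore gives $r_{ij}\leqslant\sigma_{\alpha+1}$.

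Suppose that exactly $m$ pairs $\{i,j\}$ satisfy $(\lambda_i-\lambda_j)^2>\sigma_\alpha$. No two of them are disjoint, since $(\lambda_i-\lambda_j)^2\leqslant2\lambda_i^2+2\lambda_j^2$ and $\sum_i\lambda_i^2=\sigma_\alpha$. Thus their union $J$ has at most $m+1$ elements, and
\[
\sum_{i,j\in J,\ i<j}(\lambda_i-\lambda_j)^2=|J|\sum_{i\in J}\lambda_i^2-\Big(\sum_{i\in J}\lambda_i\Big)^2\leqslant(m+1)\sigma_\alpha .
\]
Keeping only these $m$ pairs, we find $D_\alpha\leqslant\sigma_{\alpha+1}\big((m+1)\sigma_\alpha-m\sigma_\alpha\big)=\sigma_\alpha\sigma_{\alpha+1}$.
\end{proof}

From now on let $k_0=\gamma$ if $p=1$, and $k_0=\frac12$ if $p\geqslant2$.

\begin{lemma}\label{master}
For every constant $k\in[0,k_0]$,
\[
L(u-kv)\leqslant(u+v)(u-kv)-n(u+kv)+\tau\big(2\sigma-(1-k)v\big).
\]
\end{lemma}

\begin{proof}
Since $k\leqslant\gamma$, \eqref{evol} and \eqref{kato} give
\[
L(u-kv)\leqslant Q+(1-k)T-kv^2-n(u+kv).
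\]
Now insert Lemma \ref{alg} and the bound $(1-k)T\leqslant(1-k)(u-\tau)v$. This bound is an equality if $p=1$, and it holds for $p\geqslant2$ because then $k<1$.
\end{proof}

We use the maximum principle for a smooth function $W$ in two forms.
\begin{enumerate}[\upshape(M1)]
\item If $LW\leqslant BW$ on $M\times[s,t]$ for a bounded function $B$, and $W\leqslant0$ at time $s$, then $W\leqslant0$ on $M\times[s,t]$.
\item If $LW\leqslant-\delta W$ and $W\leqslant C$ on $M\times(-\infty,t_0]$, with constants $\delta,C>0$, then $W\leqslant0$ there.
\end{enumerate}
For (M2), apply (M1) to $W-Ce^{-2\delta(t-s)}$ and let $s\to-\infty$.

\section{Pointwise pinched ancient solutions in spheres}

\subsection{The Simons type condition}

Take $k=0$ in Lemma \ref{master}. Since $2\sigma\tau\leqslant(\beta-1)u^2$, we obtain
\begin{equation}\label{simons}
Lu\leqslant\big(\beta|h|^2-n\big)u .
\end{equation}

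\begin{lemma}\label{round}
If $u=0$ on $M\times(-\infty,t_0]$ for some $t_0<0$, then the flow is a shrinking spherical cap or a totally geodesic sphere, and $\max_{M_t}|h|^2\to0$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
By \eqref{simons} and (M1), $u=0$ for all $t<0$. So each $M_t$ is a totally umbilical sphere, and $|h|^2=v$ depends only on $t$. By \eqref{evol}, $v'=2v(v+n)$, whence $v/(v+n)=ce^{2nt}$ for a constant $c\geqslant0$. The flow is stationary and totally geodesic if $c=0$, and is a shrinking cap if $c>0$. In both cases $v\to0$ as $t\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
There are $t_0<0$ and $\delta>0$ such that $\beta|h|^2\leqslant n-\delta$ for $t\leqslant t_0$. For these times $u\leqslant n$, and $Lu\leqslant-\delta u$ by \eqref{simons}. Hence $u=0$ by (M2), and Lemma \ref{round} applies.
\end{proof}

\subsection{The general condition}

Assume now the hypothesis of Theorem \ref{thm2}. Note that $\frac{3n}{n+2}=1+\gamma$ and $\frac{4(n-1)}{n+2}=2\gamma$. So there are $t_0<0$ and $\delta\in(0,n)$ such that, on $M\times(-\infty,t_0]$,
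\begin{align}
u-\kappa v&\leqslant n-\delta\qquad\text{if $p=1$, where $\kappa=\min\{\gamma,2\gamma-1\}$,}\label{pinch1}\\
\tfrac12(3u-v)&\leqslant n-\delta\qquad\text{if $p\geqslant2$.}\label{pinch2}
\end{align}

\begin{proposition}\label{step1}
On $M\times(-\infty,t_0]$ we have $u\leqslant k_0v$.
\end{proposition}

\begin{proof}
Let $W=u-k_0v$. By \eqref{pinch1} or \eqref{pinch2}, $W\leqslant n$. Lemma \ref{master} reads
\[
LW\leqslant E-n(u+k_0v),\qquad E=(u+v)W+\tau\big(2\sigma-(1-k_0)v\big).
\]
We claim that
\begin{equation}\label{claim}
E\leqslant(n-\delta)(u+k_0v).
\end{equation}
Given this, $LW\leqslant-\delta(u+k_0v)\leqslant-\delta W$, and (M2) yields $W\leqslant0$.

Let $p=1$, so that $k_0=\gamma$ and $\tau=0$. If $\gamma\geqslant1$, then $\kappa=\gamma$, and \eqref{pinch1} gives $E\leqslant(n-\delta)(u+v)\leqslant(n-\delta)(u+\gamma v)$. If $\gamma<1$, then $\kappa=2\gamma-1$ and
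\[
E=(u-\kappa v)(u+\gamma v)-2\gamma(1-\gamma)v^2,
\]
so \eqref{claim} again follows from \eqref{pinch1}.

Let $p\geqslant2$, so that $k_0=\frac12$. Completing the square in $\tau$ gives
\[
\tau\big(2\sigma-\tfrac v2\big)=2\tau\big(u-\tfrac v4-\tau\big)\leqslant\tfrac12\big(u-\tfrac v4\big)^2 .
\]
Therefore
\[
E\leqslant(u+v)\big(u-\tfrac v2\big)+\tfrac12\big(u-\tfrac v4\big)^2
=\tfrac12(3u-v)\big(u+\tfrac v2\big)-\tfrac7{32}v^2,
\]
and \eqref{claim} follows from \eqref{pinch2}.
\end{proof}

\begin{proposition}\label{step2}
For $s\leqslant t\leqslant t_0$ we have $u\leqslant k_0e^{-4\delta(t-s)}v$ on $M_t$.
\end{proposition}

\begin{proof}
Fix $s$, and let $k=k_0e^{-4\delta(t-s)}$ and $W=u-kv$. By Proposition \ref{step1}, $W\leqslant0$ at time $s$. The time dependence of $k$ adds the term $2\delta kv$ to the right side of Lemma \ref{master}. Substituting $kv=u-W$ throughout, we get
\[
LW\leqslant(\sigma+v+n-2\delta)W+\tau(2\sigma+u-v)-2(n-\delta)u .
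\]
If $p=1$, then $\tau=0$. If $p\geqslant2$, then \eqref{pinch2} gives
\[
\tau(2\sigma+u-v)\leqslant\tau(3u-v)\leqslant2(n-\delta)u .
\]
In both cases $LW\leqslant(\sigma+v+n-2\delta)W$. The coefficient is bounded on the compact set $M\times[s,t_0]$, so $W\leqslant0$ there by (M1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $t\leqslant t_0$ and let $s\to-\infty$ in Proposition \ref{step2}. This shows that $u=0$ on $M\times(-\infty,t_0]$, and Lemma \ref{round} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} B. Andrews and C. Baker, \emph{Mean curvature flow of pinched submanifolds to spheres}, J. Differential Geom. \textbf{85} (2010), 357--395.

\bibitem{Ba} C. Baker, \emph{The mean curvature flow of submanifolds of high codimension}, Ph.D. thesis, Australian National University; arXiv:1104.4409.

\bibitem{CdCK} S. S. Chern, M. do Carmo and S. Kobayashi, \emph{Minimal submanifolds of a sphere with second fundamental form of constant length}, in: Functional Analysis and Related Fields, Springer, 1970, 59--75.

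\bibitem{Hu84} G. Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. \textbf{20} (1984), 237--266.

\bibitem{Hu87} G. Huisken, \emph{Deforming hypersurfaces of the sphere by their mean curvature}, Math. Z. \textbf{195} (1987), 205--219.

\bibitem{HS} G. Huisken and C. Sinestrari, \emph{Convex ancient solutions of the mean curvature flow}, J. Differential Geom. \textbf{101} (2015), 267--287.

\bibitem{LLN} M. Langford, S. Lynch and H. T. Nguyen, \emph{Quadratically pinched submanifolds of the sphere via mean curvature flow with surgery}, arXiv:2109.03651.

\bibitem{LaN} M. Langford and H. T. Nguyen, \emph{Sharp pinching estimates for mean curvature flow in the sphere}, arXiv:2009.00986.

\bibitem{La} H. B. Lawson, \emph{Local rigidity theorems for minimal hypersurfaces}, Ann. of Math. \textbf{89} (1969), 187--197.

\bibitem{LXZ} L. Lei, H. Xu and E. Zhao, \emph{Ancient solution of mean curvature flow in space forms}, Trans. Amer. Math. Soc. \textbf{374} (2021), 2359--2381. Statements and proofs are cited from arXiv:1910.05496.

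\bibitem{LL} A.-M. Li and J.-M. Li, \emph{An intrinsic rigidity theorem for minimal submanifolds in a sphere}, Arch. Math. \textbf{58} (1992), 582--594.

\bibitem{Lu} Z. Lu, \emph{Normal scalar curvature conjecture and its applications}, J. Funct. Anal. \textbf{261} (2011), 1284--1308; arXiv:0803.0502.

\bibitem{LyN} S. Lynch and H. T. Nguyen, \emph{Pinched ancient solutions to the high codimension mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{60} (2021); arXiv:1709.09697.

\bibitem{RS} S. Risa and C. Sinestrari, \emph{Ancient solutions of geometric flows with curvature pinching}, J. Geom. Anal. \textbf{29} (2019), 1206--1232; arXiv:1710.00361.

\bibitem{Si} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. \textbf{88} (1968), 62--105.

\end{thebibliography}

\end{document}
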